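\documentclass[conference,twocolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\allowdisplaybreaks

\newcommand{\defn}{\triangleq}
\newcommand{\mbf}[1]{\mathbf{#1}}
\newcommand{\mcf}[1]{\mathcal{#1}}
\newcommand{\lb}[1]{\mathsf{#1}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dH}{\mathrm{d}}
\newcommand{\dW}{\mathrm{W}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Wiretap network capacity: Weak versus strong secrecy, strong
  converse, and phase change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  This paper shows that the weak and strong secrecy capacity regions
  of a discrete memoryless channel can differ. We construct a
  noiseless broadcast channel with receiver side information whose
  weak secrecy region contains positive rates, while its strong
  secrecy region is the origin alone. The full rate is achievable if
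  a single bit may leak over the entire block. It is also achievable
  with perfect secrecy at error probability $1/2$, so the strong
  converse fails. We then show that none of this can happen with one
  sender and no receiver side information. For every such network,
  with any numbers of messages, receivers and eavesdroppers, and with
  feedback and non-causal state allowed, we prove a finite-blocklength
  strong converse of the optimal order $n^{-1/2}$. We also express the
  capacity region at arbitrary error and secrecy tolerances, under
  four secrecy criteria, through the ordinary rate--leakage
  regions. This describes all the phase changes in this class, where
  Graves and Wong conjectured them to be common.
\end{abstract}

\section{Introduction}
A discrete memoryless wiretap network (DM-WTN) connects one sender to
$K$ receivers and $E$ eavesdroppers through a finite-alphabet channel
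$P_{F,Y_1,\dots,Y_K,Z_1,\dots,Z_E|X,S}$. The state $S^n$ is i.i.d.\
and known in advance to the sender, and the output $F$ is fed back to
the sender. Either may be absent. The sender holds independent uniform
messages $M=(M_1,\dots,M_J)$ of rates
$R_j=\frac1n\log|\mcf{M}_j|$.\footnote{Logarithms are to base 2. We
  write $M_{\mcf{A}}=(M_j)_{j\in\mcf{A}}$,
  $\mcf{M}_{\mcf{A}}=\prod_{j\in\mcf{A}}\mcf{M}_j$,
  $R_{\mcf{A}}=\sum_{j\in\mcf{A}}R_j$, $[N]=\{1,\dots,N\}$, and
  $[x]^+=\max\{x,0\}$, taken entrywise on vectors.} It forms $X_t$
from $M$, $S^n$, $F^{t-1}$ and unlimited private randomness. Receiver
$k$ estimates $M_{\mcf{D}_k}$ from $Y_k^n$ and its \emph{side
  information} $M_{\mcf{H}_k}$. The messages in a \emph{protected set}
$\mcf{A}_e$ are to be hidden from eavesdropper $e$.

What eavesdropper $e$ learns is measured by the random variable
\[
i_e\defn\log\frac{P_{M_{\mcf{A}_e},Z_e^n}(M_{\mcf{A}_e},Z_e^n)}
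{P_{M_{\mcf{A}_e}}(M_{\mcf{A}_e})P_{Z_e^n}(Z_e^n)} .
\]
With $v_e\defn[1-2^{-i_e}]^+$, the four criteria of Graves and
Wong~\cite{GW} are
\begin{align*}
\mbf{S}_1(\delta_n)&:\Pr\{v_e>\delta_n\}\to0, &
\mbf{S}_2(\delta_n)&:\Ex[v_e]\le\delta_n,\\
\mbf{S}_3(l_n)&:\Pr\{i_e>l_n\}\to0, &
\mbf{S}_4(l_n)&:\Ex[i_e]\le l_n .
\end{align*}
Here $\Ex[v_e]$ is the variation distance between the joint law and
the product of its marginals, and $\Ex[i_e]=I(M_{\mcf{A}_e};Z_e^n)$.
\emph{Weak} secrecy is $\mbf{S}_4(l_n)$ with $l_n/n\to0$, and
\emph{strong} secrecy is $\mbf{S}_4(l_n)$ with $l_n\to0$. Each of the
four criteria, with $\delta_n\to0$ or $l_n\to0$, forces the variation
distance to vanish.

For vanishing tolerances, the choice of criterion is commonly expected
to have no effect on capacity. Csisz\'ar~\cite{Cs} and Maurer and
Wolf~\cite{MW} proved this for the wiretap channel, and Bloch and
Laneman~\cite{BL} extended it to further criteria. We know of no
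earlier discrete memoryless channel coding problem whose weak and
strong secrecy capacity regions were shown to differ. Networks with
receiver side information, in which one message can serve as a key for
another, are studied in~\cite{DSC,CKS}.

For non-vanishing tolerances the criterion does matter. Extending the
degraded case~\cite{HTW}, Graves and Wong~\cite{GW} found the capacity
of the wiretap channel under all four criteria. The strong converse
holds under $\mbf{S}_1$ and $\mbf{S}_3$, while the capacity undergoes
phase changes under $\mbf{S}_2$ and $\mbf{S}_4$. They conjectured that
such changes are common in multi-terminal channels. Later work
includes change-of-measure strong converses~\cite{TW}, exponential
strong converses for broadcast channels without secrecy~\cite{KK},
converses of order $n^{-1/2}$ for degraded broadcast
channels~\cite{LHV}, and exponential strong converses for quantum
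channels with one receiver and one eavesdropper~\cite{BT,CHT}.

In this paper we show that the expectation above is false: strong
secrecy can cost the entire capacity. In the same network the strong
converse fails even under perfect secrecy. We then treat all DM-WTNs
without receiver side information. For these we prove a strong
converse of optimal order and determine the whole phase diagram. No
formula for the capacity region is needed, so the results cover
wiretap channels with feedback, with non-causal state, or with several
receivers and eavesdroppers.

\section{Main results}\label{sec:main}
A rate vector and a list of tolerances are \emph{achievable} if they
are the limits of the rates and tolerances of a sequence of codes. The
weak (strong) secrecy capacity region consists of the rate vectors
achievable with vanishing error probabilities and weak (strong)
secrecy at every eavesdropper. The sizes of the message sets may be
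chosen freely.

We first define a network $\mcf{N}_1$. Its channel is noiseless and
binary, with no state or feedback: $Y_k=Z_e=X\in\{0,1\}$. Take seven
labels $\Sigma=\{\lb1,\lb a,\lb b,\lb c,\lb d,\lb s,\lb t\}$ and the
list of formal products
\begin{equation}\label{eq:list}
\begin{gathered}
\lb{1x}=\lb x,\qquad \lb{x1}=\lb x\qquad(\lb x\in\Sigma),\\
\lb{aa}=\lb s,\quad \lb{ba}=\lb c,\quad \lb{sb}=\lb c,\quad
\lb{ta}=\lb d,\quad \lb{bt}=\lb d .
\end{gathered}
\end{equation}
There are 24 messages: $M_1,M_2,M_3$, and $M^{\lb x}_{ij}$ for
$\lb x\in\Sigma$ and $1\le i<j\le3$. The receivers are as follows.
\begin{itemize}
\item[R1:] For each $M^{\lb x}_{ij}$ there are three receivers. Each
  knows two of $M_i,M_j,M^{\lb x}_{ij}$ and wants the third.
\item[R2:] For each product $\lb{xy}=\lb z$ in~\eqref{eq:list}, one
  receiver knows $M^{\lb x}_{23},M^{\lb y}_{12}$ and wants
  $M^{\lb z}_{13}$.
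\item[R3:] One receiver knows $M^{\lb1}_{12},M^{\lb a}_{12}$ and wants
  $M_1$.
\end{itemize}
The protected sets are the triple $\{M_1,M_2,M_3\}$ and all triples
obtained from it by replacing $M_i$ or $M_j$ with some
$M^{\lb x}_{ij}$.

The network $\mcf{N}_r$ has $r$ disjoint copies of these messages and
receivers on the one channel. Its protected sets are the unions of one
protected triple from each copy.

\begin{theorem}\label{thm:1}
  The weak secrecy capacity region of $\mcf{N}_1$ is
\[
\{(R,\dots,R):0\le R\le 1/21\}.
\]
Its strong secrecy capacity region is $\{(0,\dots,0)\}$. The latter
remains true under any of $\mbf{S}_1$--$\mbf{S}_4$ with
$\delta_n\to0$ or $l_n\to0$.
\end{theorem}

\begin{theorem}\label{thm:2}
  There is a constant $\eta\in(0,1)$ such that the following hold for
  every $\mcf{N}_r$, with $\epsilon$ the probability that some
  receiver errs.
\begin{enumerate}
\item The common rate $1/(21r)$ is achievable with $\epsilon=0$ and
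  $i_e\le r$ surely. It is also achievable with
  $\epsilon\le1-2^{-r}$ and $i_e=0$ surely.
\item Take a code of any length in which every copy has a message with
  at least two values. If it satisfies $\mbf{S}_2(\delta)$, then
  $\epsilon+\delta\ge1-(1-\eta)^r$. If it satisfies $\mbf{S}_4(l)$,
  then $l\ge(1-\epsilon)\eta r-1$.
\end{enumerate}
\end{theorem}

Now consider any DM-WTN. A \emph{pattern} $(\mcf{K},\ell)$ is a set
$\mcf{K}\subseteq[K]$ of receivers together with leakage rates
$\ell\in[0,\infty)^E$. Let $\mcf{C}(\mcf{K},\ell)$ be the ordinary
rate--leakage region. It consists of the rate vectors achievable with
vanishing error at the receivers in $\mcf{K}$ and
$\limsup\frac1nI(M_{\mcf{A}_e};Z_e^n)\le\ell_e$ for all $e$. By a
diagonal argument, $\{(R,\ell):R\in\mcf{C}(\mcf{K},\ell)\}$ is closed.

\begin{theorem}\label{thm:3}
  For every DM-WTN without receiver side information there is a
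  constant $c$ with the following property. Take a code of length $n$
  and rate vector $R$, a pattern $(\mcf{K},\ell)$, and $1\le D\le n$.
  Suppose that, with probability at least $2^{-D}$, all receivers in
  $\mcf{K}$ are correct and $i_e\le n\ell_e+D$ for all $e$. Then
\[
[R-\gamma]^+\in\mcf{C}(\mcf{K},\ell'),\qquad\gamma\defn c\sqrt{D/n},
\]
where $\ell'_e=0$ if $\ell_e=0$ and $\ell'_e=\ell_e+\gamma$ otherwise.
\end{theorem}

\begin{theorem}\label{thm:4}
  Take a DM-WTN without receiver side information. Give receiver $k$
  the error tolerance $\epsilon_k$, and give each eavesdropper one of
  the criteria below. The rate vector $R$ is achievable if and only if
  there is a random pattern $(\mbf{K},\mbf{L})$ such that
  $R\in\mcf{C}(\mbf{K},\mbf{L})$ almost surely,
  $\Pr\{k\notin\mbf{K}\}\le\epsilon_k$ for all $k$, and for all $e$:
\[
\begin{array}{ll}
\mbf{L}_e=0\text{ a.s.} & \text{under }\mbf{S}_1(\delta_n),\ \delta_n\to\delta_e<1,\\
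\Pr\{\mbf{L}_e>0\}\le\delta_e & \text{under }\mbf{S}_2(\delta_n),\ \delta_n\to\delta_e,\\
\mbf{L}_e\le r_e\text{ a.s.} & \text{under }\mbf{S}_3(l_n),\ l_n/n\to r_e,\\
\Ex[\mbf{L}_e]\le r_e & \text{under }\mbf{S}_4(l_n),\ l_n/n\to r_e.
\end{array}
\]
Moreover, the weak and strong secrecy capacity regions coincide.
\end{theorem}

The usual passage from weak to strong secrecy gives up a small part of
each message. This is not possible in $\mcf{N}_1$, because every
message is also a key for others. Strong secrecy forces all message
sets to have the same size up to a factor $1+o(1)$, and at that
precision the code must contain a finite group that satisfies
impossible conditions. The separation depends on the complete absence
of shared keys. The proof shows that a one-bit key, shared with one
receiver, gives rate $1/21$ with perfect secrecy and no errors.

Theorem~\ref{thm:2} shows phase changes that the wiretap channel does
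not have. Under $\mbf{S}_1(\delta)$ with vanishing error, the capacity
of $\mcf{N}_1$ is zero for $\delta<\eta$ and $1/21$ at $\delta=1/2$.
Under perfect secrecy it is zero for $\epsilon<\eta$ and at least
$1/21$ at $\epsilon=1/2$. Furthermore, no fixed allowance of leaked
bits is equivalent to weak secrecy for all networks.

Theorem~\ref{thm:3} is a strong converse. The event $\{i_e>D\}$ has
probability at most $2^{-D}$ under the product law, so
$\mbf{S}_2(\delta_e)$ gives
\begin{equation}\label{eq:tail}
\Pr\{i_e>D\}\le\delta_e+2^{-D}.
\end{equation}
If $\sum_k\epsilon_k+\sum_e\delta_e\le1-\tau$, we may therefore take
$D=\log((E+2)/\tau)$, provided this is at most $n$. The rates then lie
within $c\sqrt{D/n}$ of the secrecy capacity region. In particular,
outside that region $\tau$ is exponentially small. The order
$n^{-1/2}$ is attained by a binary symmetric channel with
$\epsilon>1/2$~\cite{PPV}.

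Theorem~\ref{thm:4} says that tolerances can be used in only one way,
by choosing at random which requirements to honor. Under $\mbf{S}_2$
only the zero set of $\mbf{L}$ matters, so the tolerances achievable
at a given rate form a polytope with $0/1$ vertices. Hence the
capacity region takes finitely many values as the tolerances vary, and
it jumps only across rational hyperplanes. For $K=E=1$ the theorem
gives the four formulas of~\cite{GW}, now also for channels with
feedback and state.

\section{Proofs of Theorems}
We use three lemmas, which are proved in the appendix. Call a set
$\Omega$ of message tuples of $\mcf{N}_1$ \emph{consistent} if, for
each receiver, any two tuples in $\Omega$ that agree on its side
information also agree on the message it wants.

\begin{lemma}[Rigidity]\label{lem:rigid}
  There is an $\eta\in(0,1)$ such that, whenever some message of
  $\mcf{N}_1$ has at least two values, every consistent set satisfies
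  $|\Omega|\le(1-\eta)\max_e|\mcf{M}_{\mcf{A}_e}|$.
\end{lemma}

The receivers R1 and R2 form a Dowling-type encoding of a group
presentation, a device used for matroids by K\"uhne and
Yashfe~\cite{KY}. Mat\'u\v{s}~\cite{Ma} showed that exact
configurations of this kind come from groups, and Beimel and
Livne~\cite{BeL} separated ideal from nearly ideal secret sharing.
Stability of approximate group laws is treated in~\cite{GL}. Our proof
is self-contained and uses self-correction in the spirit
of~\cite{BLR}. The list~\eqref{eq:list} presents Baumslag's
group~\cite{Ba}.

\begin{lemma}[Simulation]\label{lem:sim}
  Let $P$ be the joint law of all variables of a length-$n$ code for a
  DM-WTN, and let $D(Q\|P)\le D$. There is a length-$n$ encoder,
  driven by $V\sim Q_M$ and independent public coins $U$, such that
\[
\big|H(V_{\mcf{A}},Y^n|U)-H_Q(M_{\mcf{A}},Y^n)\big|\le c_0\sqrt{nD}
\]
for every $\mcf{A}\subseteq[J]$ and the output $Y$ of every receiver
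or eavesdropper. The constant $c_0$ depends only on the channel and
the law of $S$.
\end{lemma}

This builds on Marton's coupling~\cite{Mar}, on its use for comparing
entropies~\cite{PW}, and on its causal form~\cite{KK}. The public
coins remove the logarithmic factor that the coupling would otherwise
cost.

Call a sequence of laws $P(m,z)$ \emph{$\tau$-dominated} if, for some
distributions $\alpha$ and $\beta$,
\[
\textstyle\sum_{m,z}[P(m,z)-2^{\tau}\alpha(m)\beta(z)]^+\to0 .
\]
In that case $P(m,z)\le2^{\tau+1}\alpha(m)\beta(z)$ with probability
tending to one. The ratios $\alpha(m)/P(m)$ and $\beta(z)/P(z)$ have
mean at most one. Hence the information density $i$ satisfies
\begin{equation}\label{eq:dom}
\Pr\{i>\tau+g\}\to0\quad\text{whenever }g\to\infty .
\end{equation}

\begin{lemma}[Binning]\label{lem:bin}
  Take a DM-WTN without receiver side information and a pattern
  $(\mcf{K},\ell)$. Let a length-$n$ encoder be driven by
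  $V=(V_1,\dots,V_J)$ and independent public coins $U$, where $V_j$
  takes $2^{nR_j}$ values. Suppose that, for some $\Delta>0$, all
  $k\in\mcf{K}$ and all $e$,
\begin{equation}\label{eq:ent}
\begin{aligned}
H(V)&\ge nR_{[J]}-\Delta,\\
H(V_{\mcf{D}_k}|Y_k^n,U)&\le\Delta,\\
I(V_{\mcf{A}_e};Z_e^n|U)&\le n\ell_e+\Delta .
\end{aligned}
\end{equation}
Then there are codes of length $Nn$, $N\to\infty$, with any message
sizes satisfying $\log|\mcf{M}_j|\le N[nR_j-(2J+3)\Delta]^+$, such
that:
\begin{enumerate}
\item the error probabilities of the receivers in $\mcf{K}$ vanish;
\item $I(M_{\mcf{A}_e};Z_e^{Nn})\to0$ whenever $\ell_e=0$;
\item the law of $(M_{\mcf{A}_e},Z_e^{Nn})$ is
  $N(n\ell_e+(2J+2)\Delta)$-dominated for every $e$.
\end{enumerate}
\end{lemma}

This is a standard application of the methods of~\cite{MW,YAG}.

\subsection{Proof of Theorem~\ref{thm:1}}
\textbf{(Direct)} Let all messages lie in the field
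$\mathbb{F}_{2^k}$, $k\ge2$. Choose $\zeta$ such that
$1,\zeta,\dots,\zeta^{k-1}$ is a basis over $\mathbb{F}_2$, and choose
a normal basis $\nu,\nu^2,\dots,\nu^{2^{k-1}}$. Interpret the labels
as invertible $\mathbb{F}_2$-linear maps. Let $\lb1$ be the identity,
\[
\lb a(u)=\zeta u,\quad \lb b(u)=u^2,\quad
\lb t(\zeta^i)=\nu^{2^i}\ \ (0\le i<k),
\]
and $\lb s=\lb{aa}$, $\lb c=\lb{ba}$, $\lb d=\lb{ta}$. Since
$(\zeta u)^2=\zeta^2u^2$, we have $\lb{sb}=\lb c$. Only the product
$\lb{bt}=\lb d$ remains, and for $i\le k-2$,
\[
\lb{bt}(\zeta^i)=\nu^{2^{i+1}}=\lb{ta}(\zeta^i).
\]
Thus $(\lb{bt}+\lb d)M_1$ is determined by one bit $\sigma$, the
coefficient of $\zeta^{k-1}$ in $M_1$.

The sender broadcasts the 21 field elements
\begin{equation}\label{eq:code}
M^{\lb x}_{ij}+M_j+\lb xM_i .
\end{equation}
Knowing $M^{\lb x}_{ij}$ is now the same as knowing $M_j+\lb xM_i$.
The receivers R1 decode because $\lb x$ is invertible. Receiver R3
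obtains $(1+\zeta)M_1$, and so decodes. A receiver R2 computes
\[
(M_3+\lb xM_2)+\lb x(M_2+\lb yM_1)=M_3+\lb{xy}M_1 .
\]
Hence all receivers decode, except that the one for $\lb{bt}=\lb d$
also needs $\sigma$.

For a protected triple $\mcf{A}$, the 21 elements~\eqref{eq:code} and
the three elements $M_{\mcf{A}}$ determine all 24 messages. They are
therefore jointly uniform, and~\eqref{eq:code} is independent of
$M_{\mcf{A}}$. Sending the linear bit $\sigma$ as well at most doubles
each posterior probability, so $i_e\le1$. This gives rate $k/(21k+1)$
with no errors. Lower rates follow by idling.

\textbf{(Converse)} First assume weak secrecy. By chaining the
decoders R1, any protected triple and $X^n$ yield all messages with
probability $1-o(1)$. Fano's inequality gives
\[
H(M|X^n)=H(M_{\mcf{A}}|X^n)+o(n)=nR_{\mcf{A}}+o(n)
\]
for every protected $\mcf{A}$. All protected triples thus have the
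same sum rate, so all 24 rates have a common value $R$. Finally,
$n\ge I(M;X^n)=21nR+o(n)$.

Next take any code in which some message has at least two values. For
each $x^n$, let $\Omega(x^n)$ be the set of message tuples on which
all decoders are correct when $x^n$ is received. This set is
consistent. Let $\mcf{A}$ be a protected triple with the largest
$|\mcf{M}_{\mcf{A}}|$, and put
\[
\Gamma\defn\{(m_{\mcf{A}},x^n):m\in\Omega(x^n)\}.
\]
Under the joint law, $\Gamma$ has probability at least $1-\epsilon$.
Under the product of the marginals it has probability at most
$1-\eta$, by Lemma~\ref{lem:rigid}. The variation distance is
therefore at least $\eta-\epsilon$, and it cannot vanish together with
$\epsilon$.

The same separation holds if the side information is instead supplied
by 24 further senders, each knowing one message, over private
noiseless links. For the converse, fix their private randomness at its
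best value, which does not change the law of $(M,X^n)$. So the last
claim of Theorem~\ref{thm:4} also needs the assumption of one sender.

\subsection{Proof of Theorem~\ref{thm:2}}
\textbf{(Direct)} Use~\eqref{eq:code} in each copy. If the $r$ bits
$\sigma$ are sent, there are no errors and $i_e\le r$. If they are
withheld, then $i_e=0$. The receivers that need them guess zero, and
all are correct with probability at least $2^{-r}$.

\textbf{(Converse)} Each receiver involves only one copy, so
$\Omega(x^n)$ is a product of $r$ consistent sets. Let $\mcf{A}$ be
the union of a largest protected triple from each copy, and define
$\Gamma$ as above. Its probability is $p\ge1-\epsilon$ under the joint
law. By Lemma~\ref{lem:rigid}, it is $q\le(1-\eta)^r$ under the
product law. Hence $\delta\ge p-q$, and data processing gives
\[
l\ge p\log(1/q)-1\ge(1-\epsilon)\eta r-1 .
\]

\subsection{Proof of Theorem~\ref{thm:3}}
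Following~\cite{GE,TW}, let $Q$ be $P$ conditioned on the event in the
statement. Then $Q\le2^DP$, so $D(Q\|P)\le D$ and
$H_Q(M)\ge nR_{[J]}-D$. For $k\in\mcf{K}$ we have
$H_Q(M_{\mcf{D}_k}|Y_k^n)=0$. Also,
\begin{align*}
I_Q(M_{\mcf{A}_e};Z_e^n)
&\le D\big(Q_{M_{\mcf{A}_e},Z_e^n}\big\|P_{M_{\mcf{A}_e}}P_{Z_e^n}\big)\\
&\le D+\Ex_Q[i_e]\le n\ell_e+2D .
\end{align*}
Since $D\le\sqrt{nD}$, the encoder of Lemma~\ref{lem:sim}
satisfies~\eqref{eq:ent} with $\Delta=(2c_0+2)\sqrt{nD}$. Apply
Lemma~\ref{lem:bin}. An information density never exceeds
$\log|\mcf{M}_{\mcf{A}_e}|$, so~\eqref{eq:dom} bounds the limiting
leakage rates by $\ell_e+(2J+2)\Delta/n$. They are zero when
$\ell_e=0$. The theorem follows with $c=(2J+3)(2c_0+2)$.

\subsection{Proof of Theorem~\ref{thm:4}}
\textbf{(Direct)} Suppose $R\in\mcf{C}(\mcf{K},\ell)$. By Fano's
inequality, codes achieving $R$ satisfy~\eqref{eq:ent} with $V=M$ and
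$\Delta=o(n)$. Fix $\xi>0$. After padding with idle symbols,
Lemma~\ref{lem:bin} gives codes of every large length $n$ with message
sizes $\lfloor2^{n[R_j-\xi]^+}\rfloor$. They are reliable for
$\mcf{K}$, strongly secret where $\ell_e=0$, and
$n(\ell_e+\xi)$-dominated for every $e$. Taking $\mcf{K}=[K]$ and
$\ell=0$, and letting $\xi\to0$ slowly, proves the last claim of the
theorem.

Now take $(\mbf{K},\mbf{L})$ as in the statement. By Carath\'eodory's
theorem we may assume that it has finite support. The sender draws a
pattern independently of the messages and uses the code just
described. It announces the pattern in a header of $o(n)$ symbols
that is independent of the messages. This is possible because a
receiver needs the header only if it decodes a message of positive
rate under some pattern, and it can then be sent a bounded number of
bits reliably.

Receiver $k$ errs with probability at most
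$\Pr\{k\notin\mbf{K}\}+o(1)$. Revealing the pattern to eavesdropper
$e$ bounds its variation distance by $\Pr\{\mbf{L}_e>0\}+o(1)$ and its
leakage rate by $\Ex[\mbf{L}_e]+\xi+o(1)$. This settles $\mbf{S}_2$
and $\mbf{S}_4$. If $\mbf{L}_e=0$ almost surely, then $\Ex[v_e]\to0$,
and Markov's inequality gives $\mbf{S}_1$. A mixture of boundedly many
$\tau$-dominated laws is $(\tau+O(1))$-dominated, as one sees by
averaging the $\alpha$'s and the $\beta$'s. So~\eqref{eq:dom} gives
$\mbf{S}_3$. Finally let $\xi\to0$ slowly.

\textbf{(Converse)} Take a sequence of codes achieving $R$. Let
$\mbf{K}_n$ be the set of receivers that decode correctly, and let
$\mbf{L}_{n,e}=[i_e]^+/n$. These variables are bounded, so a
subsequence converges in law to some $(\mbf{K},\mbf{L})$.

Let $(\mcf{K},\ell)$ be in the support of the limit, and let $\xi>0$.
Along the subsequence, the event
\[
\{\mbf{K}_n=\mcf{K}\text{ and }i_e<n(\ell_e+\xi)\text{ for all }e\}
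\]
eventually has probability bounded away from zero. Apply
Theorem~\ref{thm:3} with a constant $D$, and let $n\to\infty$ and then
$\xi\to0$. This gives $R\in\mcf{C}(\mcf{K},\ell)$.

The error constraints pass to the limit, and so does $\mbf{S}_3$.
Under $\mbf{S}_1$, $i_e$ is bounded above by a constant with
probability tending to one, so $\mbf{L}_e=0$. Under $\mbf{S}_2$,
\eqref{eq:tail} with $D=n\xi$ gives $\Pr\{\mbf{L}_e>\xi\}\le\delta_e$
for every $\xi>0$. Under $\mbf{S}_4$, the bound $\Ex[-i_e]^+\le1$
gives $\Ex[\mbf{L}_e]\le r_e$.

\section{Conclusions}
Strong secrecy is not always free. In a noiseless broadcast channel it
can reduce the capacity region to a point, although one leaked bit
would restore the full rate. With one sender this requires receiver
side information. Without side information, the weak and strong
regions agree, a strong converse of optimal order holds, and every
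phase change comes from mixing ordinary codes. We have not located the
exact critical tolerances of $\mcf{N}_1$. We also do not know whether
some fixed network requires a leakage that is sublinear but unbounded.

\appendix

\subsection{Proof of Lemma~\ref{lem:rigid}}
We need the following observation from~\cite{Ba}.
\begin{lemma}\label{lem:group}
  If elements of a finite group, indexed by $\Sigma$,
  satisfy~\eqref{eq:list}, then $\lb a$ is the identity.
\end{lemma}
\begin{IEEEproof}
  The products give $\lb b=\lb{tat}^{-1}$ and
  $\lb{bab}^{-1}=\lb a^2$. So $\lb a$ and $\lb b$ have the same order
  $m$, and $\lb a=\lb b^m\lb a\lb b^{-m}=\lb a^{2^m}$. Thus $m$
  divides $2^m-1$. If $m>1$, let $p$ be its least prime factor. The
  order of $2$ modulo $p$ divides $\gcd(m,p-1)=1$, which is
  impossible.
\end{IEEEproof}

Suppose Lemma~\ref{lem:rigid} is false. Then there is a sequence of
message sets, with largest size $N\ge2$, and of consistent sets with
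$|\Omega|\ge(1-o(1))\max_e|\mcf{M}_{\mcf{A}_e}|$. All limits below
refer to this sequence.

\emph{Step 1: Permutations.} By R1, each protected triple determines
the whole tuple in $\Omega$. Hence
$|\Omega|\le|\mcf{M}_{\mcf{A}_e}|$ for every $e$, and all the
$|\mcf{M}_{\mcf{A}_e}|$ are asymptotically equal. It follows that
every message set has size $(1-o(1))N$, and that
$|\Omega|=(1-o(1))N^3$. Regard the message sets as subsets of $[N]$,
and let $M$ be uniform on $\Omega$. Any three messages that determine
the tuple are then \emph{nearly uniform}, meaning within variation
distance $o(1)$ of the uniform law on $[N]^3$.

For $p\in[N]$, consider the pairs $(M_i,M_j)$ that occur in $\Omega$
with $M^{\lb x}_{ij}=p$. By R1 they form the graph of a partial
injection. Extend it to a permutation $\pi^{\lb x}_{ij}[p]$ of $[N]$.
By the \emph{domain} of this permutation we always mean that of the
partial injection. Since $(M_i,M^{\lb x}_{ij})$ is nearly uniform, the
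domains have average size $(1-o(1))N$. Let $\mu^{\lb x}_{ij}$ be the
law of $\pi^{\lb x}_{ij}[p]$ when $p$ is uniform over the values whose
domain has size at least $0.9N$. These are a fraction $1-o(1)$ of all
values.

Let $\dH$ be the normalized Hamming distance on permutations. It is
invariant under left and right multiplication. Different values of $p$
give disjoint partial graphs, so
\begin{equation}\label{eq:sep}
\dH(g,h)\ge0.8\quad\text{for distinct }g,h\in\operatorname{supp}\mu^{\lb x}_{ij}.
\end{equation}
Let $\dW(\mu,\mu')$ be the least value of $\Ex[\dH]$ over all
couplings of $\mu$ and $\mu'$. This metric is also invariant on both
sides, and it is at most the variation distance. Write
$\mu\approx\mu'$ when $\dW(\mu,\mu')=o(1)$.

\emph{Step 2: Products.} Fix $\lb{xy}=\lb z$ in~\eqref{eq:list}, and
put $(p,q,r)=(M^{\lb y}_{12},M^{\lb x}_{23},M^{\lb z}_{13})$. Both
$\pi^{\lb x}_{23}[q]\pi^{\lb y}_{12}[p]$ and $\pi^{\lb z}_{13}[r]$
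send $M_1$ to $M_3$. By R2, $r$ is a function of $(p,q)$, and
$(M_1,p,q)$ is nearly uniform. Therefore
\[
\Ex\,\dH\big(\pi^{\lb x}_{23}[q]\pi^{\lb y}_{12}[p],\,\pi^{\lb z}_{13}[r]\big)=o(1).
\]
Any two of $p,q,r$, together with $M_1$, determine the tuple. So each
such pair is nearly uniform. Conditioning on $q$, or on $p$, now gives
\begin{equation}\label{eq:prod}
\begin{aligned}
\Ex_{g\sim\mu^{\lb x}_{23}}\dW(g\mu^{\lb y}_{12},\mu^{\lb z}_{13})&=o(1),\\
\Ex_{h\sim\mu^{\lb y}_{12}}\dW(\mu^{\lb x}_{23}h,\mu^{\lb z}_{13})&=o(1).
\end{aligned}
\end{equation}

Using the products $\lb{1x}=\lb x$ and $\lb{x1}=\lb x$, choose
$g_0,h_0$ such that
$g_0\mu^{\lb x}_{12}\approx\mu^{\lb x}_{13}\approx\mu^{\lb x}_{23}h_0$
for all $\lb x$. Rename $M_1$ as $h_0(M_1)$ and $M_3$ as
$g_0^{-1}(M_3)$. After this renaming,
$\mu^{\lb x}_{12}\approx\mu^{\lb x}_{13}\approx\mu^{\lb x}_{23}$. Put
$\mu^{\lb x}=\mu^{\lb x}_{12}$ and $\mu=\mu^{\lb1}$. The integrands
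in~\eqref{eq:prod} are 1-Lipschitz, so~\eqref{eq:prod} remains true
with the subscripts dropped. Averaging over $\mu^{\lb x}$ then
provides permutations $f_{\lb x}$ with
\begin{equation}\label{eq:f}
f_{\lb x}\mu\approx\mu^{\lb x}\approx\mu f_{\lb x},\qquad
f_{\lb x}\mu^{\lb y}\approx\mu^{\lb z}\ \text{ if }\lb{xy}=\lb z .
\end{equation}

\emph{Step 3: An exact finite group.} Define $|g|\defn\dW(g\mu,\mu)$.
Then $|g^{-1}|=|g|$ and $|gh|\le|g|+|h|$. By~\eqref{eq:prod} for
$\lb{11}=\lb1$, we have $\xi\defn\Ex_{g\sim\mu}|g|=o(1)$.

For any $g,h$ there are $u,v\in\operatorname{supp}\mu$ with
$\dH(h^{-1}gu,v)\le|g|+|h|$. Either $u=v$ or~\eqref{eq:sep} applies.
Hence
\begin{equation}\label{eq:gap}
\dH(g,h)\le|g|+|h|\quad\text{or}\quad\dH(g,h)\ge0.8-|g|-|h| .
\end{equation}
So $\mcf{G}\defn\{g:|g|\le0.01\}$ splits into classes of diameter at
most $0.02$, at mutual distance at least $0.78$. Let $G$ be the finite
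set of classes, and let $[g]$ be the class of $g$.

Every class contains an element with $|g|\le6\xi$, which we call
\emph{fine}. To see this, take $g\in\mcf{G}$ and a coupling $(u,v)$ of
$\mu$ with itself such that $\Ex\,\dH(gu,v)\le0.01$. By Markov's
inequality, some outcome has both $\dH(gu,v)\le0.03$ and
$|u|+|v|\le6\xi$. Then $vu^{-1}$ is fine and lies in $[g]$.

Define $[g][h]=[gh]$ using fine representatives. Changing $g$ and $h$
within their classes moves $gh$ by at most $0.04$. So the product is
well defined, and $[g][h]=[gh]$ whenever $g,h,gh\in\mcf{G}$. Inverses
of fine elements are fine, and products of three fine elements lie in
$\mcf{G}$. Thus $G$ is a group.

\emph{Step 4: Automorphisms.} By~\eqref{eq:f},
$f_{\lb x}^{-1}\mu f_{\lb x}\approx\mu$. Hence
$|f_{\lb x}gf_{\lb x}^{-1}|\le|g|+o(1)$, uniformly in $g$. Set
\[
\theta_{\lb x}[g]\defn[f_{\lb x}gf_{\lb x}^{-1}]\quad\text{for }|g|\le0.005 .
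\]
Conjugation preserves distances and products, so $\theta_{\lb x}$ is a
well-defined automorphism of $G$. If $\lb{xy}=\lb z$, then
$|f_{\lb z}^{-1}f_{\lb x}f_{\lb y}|=o(1)$ by~\eqref{eq:f}. Therefore
$\theta_{\lb x}\theta_{\lb y}$ and $\theta_{\lb z}$ differ by an inner
automorphism. So~\eqref{eq:list} holds \emph{exactly} in the finite
group $\operatorname{Aut}(G)/\operatorname{Inn}(G)$. By
Lemma~\ref{lem:group}, $\theta_{\lb a}$ is conjugation by $[w]$ for
some fine $w$.

For $|g|\le0.005$, the elements $f_{\lb a}gf_{\lb a}^{-1}$ and
$wgw^{-1}$ lie in the same class. By~\eqref{eq:gap}, their distance is
at most $2|g|+o(1)$. With $f\defn w^{-1}f_{\lb a}$, this gives
\begin{equation}\label{eq:comm}
\Ex_{g\sim\mu}\dH(fg,gf)=o(1).
\end{equation}
Consequently $\mu^{\lb a}\approx wf\mu\approx w\mu f\approx\mu f$.
The integrand in~\eqref{eq:comm} is 2-Lipschitz and is unchanged by
$g\mapsto gf$. So~\eqref{eq:comm} holds for $g\sim\mu^{\lb a}$ too.

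\emph{Step 5: Contradiction.} Put $p=M^{\lb1}_{12}$ and
$q=M^{\lb a}_{12}$. The pairs $(M_1,p)$ and $(M_1,q)$ are nearly
uniform. With probability $1-o(1)$, the point $f(M_1)$ therefore lies
in the domains of both $\pi^{\lb1}_{12}[p]$ and $\pi^{\lb a}_{12}[q]$,
and by~\eqref{eq:comm} both send it to $f(M_2)$. In that case $\Omega$
contains a tuple that starts with $(f(M_1),f(M_2))$ and, by R1, has
the same $p$ and $q$ as $M$. Then R3 forces $f(M_1)=M_1$.

So $f$ is within distance $o(1)$ of the identity, and
$\mu^{\lb a}\approx\mu$. Hence there are $p,q$ for which
$\pi^{\lb1}_{12}[p]$ and $\pi^{\lb a}_{12}[q]$ agree at $(1-o(1))N$
points of their common domain. As $N\ge2$, there are eventually two
such points. They give two tuples in $\Omega$ with the same
$(M^{\lb1}_{12},M^{\lb a}_{12})$ and different $M_1$, which
contradicts R3.

\subsection{Proof of Lemma~\ref{lem:sim}}
Let $T_t\in\mcf{T}$ collect the outputs of all receivers and
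eavesdroppers in slot $t$. Let $O_0$ consist of $M$ and the private
randomness, which may be taken finite, and let
\[
(O_1,\dots,O_{3n})=(S^n,F^n,T^n).
\]
Write $p_i$ and $q_i$ for the laws of $O_i$ given $O_0,\dots,O_{i-1}$
under $P$ and $Q$. The inputs do not depend on $T^n$, so $p_i$ is one
of the finitely many laws $P_S$, $P_{F|x,s}$, $P_{T|x,s,f}$. Let
$\omega$ be the least positive probability in these laws. Since
$q_i\ll p_i$, we can write
\[
q_i=(1-\lambda_i)p_i+\lambda_i\rho_i,\qquad
\lambda_i\defn\max_{o:\,p_i(o)>0}\Big(1-\frac{q_i(o)}{p_i(o)}\Big),
\]
with a distribution $\rho_i\ll p_i$. Here $\omega\lambda_i$ is at most
the variation distance between $p_i$ and $q_i$. Put
$\kappa_i=(\Ex_Q\lambda_i^2)^{1/2}$. Pinsker's inequality, the chain
rule and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:kappa}
\textstyle\sum_i\kappa_i\le\sqrt{3nD}/\omega .
\end{equation}

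Let $U=(U_1,\dots,U_{3n})$ be i.i.d.\ uniform on $[0,1]$. We build a
virtual run $\tilde O$. Draw $\tilde O_0$ from $Q$ given $M=V$. At
step $i$, compute $p_i,\lambda_i,\rho_i$ from the virtual past, and
proceed as follows.
\begin{itemize}
\item If $U_i\le\lambda_i$, draw $\tilde O_i$ from $\rho_i$. Call this
  a \emph{replacement}, and let $B_i$ be its indicator.
\item Otherwise, if no replacement has yet been made in the same slot,
  let $\tilde O_i$ be the physical state, feedback or output symbol.
\item In the remaining case, draw $\tilde O_i$ from $p_i$.
\end{itemize}
The sender applies the original encoder to the virtual states and
feedback. It can carry out the first $2n$ steps causally, and the last
$n$ steps serve only the analysis.

Given $U$ and the virtual past, $\tilde O_i$ has law $\rho_i$ if
$B_i=1$ and law $p_i$ otherwise. Since $U_i$ is independent of the
virtual past, $\tilde O\sim Q$. Comparing each conditional law with
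$p_i$ gives
\[
I(U;\tilde O)\le\sum_i\Ex[\lambda_iD(\rho_i\|p_i)]
\le\log\frac1\omega\sum_i\kappa_i .
\]
The binary entropy satisfies $h(x)\le3x^{3/4}$, and
$\Pr\{\lambda_i\ge u\}\le\kappa_i^2/u^2$. Hence
\[
H(B_i|U_i)\le3\int_0^1\min\{1,(\kappa_i/u)^{3/2}\}\,du\le9\kappa_i .
\]

The physical output $Y^n$ and the virtual output $\tilde Y^n$ differ
only in slots with a replacement. Thus $H(Y^n|\tilde Y^n,U)$ and
$H(\tilde Y^n|Y^n,U)$ are both at most
$(9+\log|\mcf{T}|)\sum_i\kappa_i$. Also,
$H(V_{\mcf{A}},\tilde Y^n|U)$ is within $I(U;\tilde O)$ of
$H_Q(M_{\mcf{A}},Y^n)$. The lemma follows from~\eqref{eq:kappa}.

\subsection{Proof of Lemma~\ref{lem:bin}}
We use the following hashing bound (cf.~\cite{YAG}). Map at most $J$
variables $W_j$ to $2^{b_j}$ bins each, by independent uniformly
random functions. Suppose that, except with probability $\beta$,
\begin{equation}\label{eq:hash}
P(W_{\mcf{A}}|T)\le2^{-b_{\mcf{A}}-g}\quad\text{for all }\mcf{A}\ne\emptyset .
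\end{equation}
Then the bins are uniform and independent of $T$, up to expected
variation distance $\beta+2^{(J-g)/2}$. To see this, discard the
exceptional outcomes and fix $T$. Group pairs of outcomes by the set
$\mcf{A}$ on which they agree. The mass of each bin vector then has
variance at most $2^{J-g}2^{-2\sum_jb_j}$, and the Cauchy--Schwarz
inequality completes the bound.

Let $\mcf{J}=\{j:nR_j>(2J+3)\Delta\}$. The other messages have one
value. Run the given encoder $N$ times independently. For
$j\in\mcf{J}$, bin $V_j^N$ into $M_j\in\mcf{M}_j$, and independently
into an index $C_j$ with $\lfloor2^{2N\Delta}\rfloor$ values. Let
$C=(C_j)_{j\in\mcf{J}}$. Three facts hold on average over the binning.

First, \eqref{eq:ent} gives $H(V_{\mcf{A}})\ge nR_{\mcf{A}}-\Delta$
for every $\mcf{A}$. By Chernoff's bound and~\eqref{eq:hash}, $(M,C)$
is exponentially close to uniform. It is also independent of $U^N$.

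Second, each $C_j$ has rate $2\Delta>H(V_{\mcf{D}_k}|Y_k^n,U)$. By
Slepian--Wolf decoding, receiver $k\in\mcf{K}$ recovers
$V^N_{\mcf{D}_k\cap\mcf{J}}$ from $(Y_k^{Nn},U^N,C)$ with vanishing
error.

Third, suppose $\ell_e=0$. For nonempty
$\mcf{A}\subseteq\mcf{A}_e\cap\mcf{J}$ we have
$H(V_{\mcf{A}}|Z_e^n,U)\ge nR_{\mcf{A}}-2\Delta$. Further conditioning
on $C$ multiplies a conditional probability by more than
$2^{2JN\Delta+g}$ with probability at most $2^{-g}$.
So~\eqref{eq:hash} holds for the bins $M_j$, with
$T=(Z_e^{Nn},U^N,C)$, $g=N\Delta/3$ and exponentially small $\beta$.
Thus $M_{\mcf{A}_e}$ is exponentially close to being independent of
$T$.

Now let $(M,C)$ be exactly uniform, with $(C,U^N)$ public, and let the
sender draw $V^N$ from its conditional law given the bins (arbitrarily
if these have probability zero). By the first fact, this changes the
joint law by an exponentially small variation distance.

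It remains to check domination. Put $\tau=N(n\ell_e+2\Delta)$. In the
i.i.d.\ experiment, the law of large numbers gives
$P(v_{\mcf{A}_e},z|u)\le2^\tau P(v_{\mcf{A}_e})P(z|u)$ outside a set
of vanishing probability. After that set is removed, summing over a
bin gives
\[
P(m_{\mcf{A}_e},c,z|u)\le2^\tau P(m_{\mcf{A}_e})P(z|u).
\]
In the code, conditioning on the uniform index $C$ costs a further
factor of at most $2^{2JN\Delta}$. So the third claim of the lemma
holds on average over the binning and $(C,U^N)$.

By Markov's inequality, we can fix the binning and $(C,U^N)$ so that
these finitely many error terms vanish together, with the variation
distances still exponentially small. The alphabets have only
exponential size, so continuity of entropy gives
$I(M_{\mcf{A}_e};Z_e^{Nn})\to0$ whenever $\ell_e=0$.

\begin{thebibliography}{99}

\bibitem{GW}
E.~Graves and T.~F. Wong, ``Wiretap channel capacity: Secrecy
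criteria, strong converse, and phase change,'' in \emph{Proc. IEEE
  Int. Symp. Info. Theory}, 2017.

\bibitem{Cs}
I.~Csisz\'ar, ``Almost independence and secrecy capacity,''
\emph{Probl. Inf. Transm.}, vol.~32, 1996.

\bibitem{MW}
U.~Maurer and S.~Wolf, ``Information-theoretic key agreement: From
weak to strong secrecy for free,'' in \emph{Proc. EUROCRYPT}, 2000.

\bibitem{BL}
M.~Bloch and J.~N. Laneman, ``Strong secrecy from channel
resolvability,'' \emph{IEEE Trans. Info. Theory}, vol.~59, 2013.

\bibitem{DSC}
S.~H. Dau, V.~Skachek, and Y.~M. Chee, ``On the security of index
coding with side information,'' \emph{IEEE Trans. Info. Theory},
vol.~58, 2012.

\bibitem{CKS}
Y.~Chen, O.~O. Koyluoglu, and A.~Sezgin, ``Individual secrecy for
broadcast channels with receiver side information,'' \emph{IEEE
  Trans. Info. Theory}, vol.~63, 2017.

\bibitem{HTW}
M.~Hayashi, H.~Tyagi, and S.~Watanabe, ``Strong converse for a
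degraded wiretap channel via active hypothesis testing,'' in
\emph{Proc. 52nd Allerton Conf.}, 2014.

\bibitem{TW}
H.~Tyagi and S.~Watanabe, ``Strong converse using change of measure
arguments,'' \emph{IEEE Trans. Info. Theory}, vol.~66, 2020.

\bibitem{KK}
O.~Kosut and J.~Kliewer, ``Strong converses are just edge removal
properties,'' \emph{IEEE Trans. Info. Theory}, vol.~65, 2019.

\bibitem{LHV}
J.~Liu, R.~van Handel, and S.~Verd\'u, ``Second-order converses via
reverse hypercontractivity,'' \emph{Math. Stat. Learn.}, vol.~2, 2019.

\bibitem{BT}
S.~Beigi and M.~Tomamichel, ``Strong converses for quantum channel
capacities from blowing-up lemmata,'' arXiv:2609.11771, 2026.

\bibitem{CHT}
H.-C. Cheng, C.~Hirche, and M.~Tomamichel, ``The exact strong converse
exponent for private communication over quantum channels,''
arXiv:2609.38144, 2026.

\bibitem{PPV}
Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in
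the finite blocklength regime,'' \emph{IEEE Trans. Info. Theory},
vol.~56, 2010.

\bibitem{KY}
L.~K\"uhne and G.~Yashfe, ``On entropic and almost multilinear
representability of matroids,'' arXiv:2206.03465, 2022.

\bibitem{Ma}
F.~Mat\'u\v{s}, ``Matroid representations by partitions,''
\emph{Discrete Math.}, vol.~203, 1999.

\bibitem{BeL}
A.~Beimel and N.~Livne, ``On matroids and nonideal secret sharing,''
\emph{IEEE Trans. Info. Theory}, vol.~54, 2008.

\bibitem{GL}
W.~T. Gowers and J.~Long, ``Partial associativity and rough
approximate groups,'' \emph{Geom. Funct. Anal.}, vol.~30, 2020.

\bibitem{BLR}
M.~Blum, M.~Luby, and R.~Rubinfeld, ``Self-testing/correcting with
applications to numerical problems,'' \emph{J. Comput. Syst. Sci.},
vol.~47, 1993.

\bibitem{Ba}
G.~Baumslag, ``A non-cyclic one-relator group all of whose finite
quotients are cyclic,'' \emph{J. Austral. Math. Soc.}, vol.~10, 1969.

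\bibitem{Mar}
K.~Marton, ``A simple proof of the blowing-up lemma,'' \emph{IEEE
  Trans. Info. Theory}, vol.~32, 1986.

\bibitem{PW}
Y.~Polyanskiy and Y.~Wu, ``Wasserstein continuity of entropy and outer
bounds for interference channels,'' \emph{IEEE Trans. Info. Theory},
vol.~62, 2016.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari, ``Achievability proof via
output statistics of random binning,'' \emph{IEEE Trans. Info.
  Theory}, vol.~60, 2014.

\bibitem{GE}
W.~Gu and M.~Effros, ``A strong converse for a collection of network
source coding problems,'' in \emph{Proc. IEEE Int. Symp. Info.
  Theory}, 2009.

\end{thebibliography}

\end{document}
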